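\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\CC}{\mathbb{C}}
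\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
\title[Block collections on surfaces]{Block collections on surfaces and K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costa and Mir\'o-Roig asked which smooth projective varieties of
dimension $n$ carry a full exceptional collection of sheaves with
$n+1$ blocks. These are the varieties on which their version of
Castelnuovo-Mumford regularity is defined. We solve the problem for
$n=2$. The answer is an explicit list of weak del Pezzo surfaces,
and it is governed by K-stability: a surface with $K^2\ne1$ has such
a collection if and only if $-K$ is nef and big and the anticanonical
model is K-semistable. For $K^2=1$ we determine the exceptions. The
proof attaches a root system to a collection, shows that the
$(-2)$-curves give the only obstruction to realizing it, and turns
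collections of complexes into collections of vector bundles. The
Hilbert schemes of points on the surfaces of the list give further
solutions in every even dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Castelnuovo-Mumford regularity on $\PP^n$ can be read off from
Beilinson's collection. In \cite{CMR}, Costa and Mir\'o-Roig used
this to define regularity on any smooth projective variety of
dimension $n$ with a full $n$-block collection of sheaves. This means
a full exceptional collection which splits into $n+1$ consecutive
groups of mutually orthogonal sheaves. Their paper ends with the
problem of characterizing these varieties (\cite{CMR}; Problem 6.1).
For $n=1$ the only solution is $\PP^1$. Our goal is to solve the
problem for $n=2$.

Recall that a surface $X$ is a weak del Pezzo surface if $-K_X$ is
nef and big. Its degree is $K_X^2$. Contracting its $(-2)$-curves
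gives the anticanonical model $\bar X$, which has Du Val
singularities.

\begin{theorem}\label{main}
For a smooth projective complex surface $X$, the following conditions
are equivalent.
\begin{itemize}
\item[(a)] $X$ has a full $2$-block collection of coherent sheaves.
\item[(b)] $X$ has a full $2$-block collection of vector bundles.
\item[(c)] $X$ is $\PP^2$, or $\PP^1\times\PP^1$, or a weak del Pezzo
surface of degree $d\le6$ such that every singular point of $\bar X$
has type $A_k$ with $k<m_d$, where
\[(m_1,m_2,m_3,m_4,m_5,m_6)=(6,4,3,2,1,1).\]
\end{itemize}
\end{theorem}

The list coincides almost exactly with one that arises in the study
of K\"ahler-Einstein metrics.

\begin{corollary}\label{Kstab}
Let $X$ be a smooth projective complex surface. If $X$ has a full
$2$-block collection of sheaves, then $X$ is a weak del Pezzo surface
and $\bar X$ is K-semistable. The converse holds if $K_X^2\ne1$.
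\end{corollary}

For instance, the minimal resolution of a Du Val cubic surface has
such a collection exactly when the cubic is GIT semistable.

\vskip 2mm
Let us compare this with earlier work. Karpov and Nogin \cite{KN}
classified the collections with three blocks on del Pezzo surfaces,
and their existence theorem is one of our inputs. For arbitrary
surfaces, only necessary conditions seem to have been known. Tomonaga
\cite{T} proved that a surface has a tilting bundle of global
dimension two if and only if it is weak del Pezzo. Lin and Zhang
\cite{LZ} proved that a surface with a full collection of complexes in
three blocks is rational. Theorem \ref{main} decides which weak del
Pezzo surfaces occur, and Theorem \ref{criterion} gives the possible
sizes of the blocks on each of them.

Two of our tools have precedents. Restriction to an anticanonical
curve was used by Kuleshov and Orlov \cite{KO}. The link between the
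blocks of Karpov and Nogin and root subsystems of maximal rank is
known for del Pezzo surfaces; see for example \cite{BMP}.

We do not solve the problem for $n\ge3$. There we only obtain new
examples (Corollary \ref{hilb}).

\vskip 2mm
The paper is organized as follows. Section 2 contains the facts on
block collections that hold in any dimension. In section 3 we attach a
root system to a collection on a surface and find the obstruction. In
section 4 we show that it is the only one. In section 5 we work out the
resulting criterion and prove Theorem \ref{main} and Corollary
\ref{Kstab}. Section 6 lists two open problems.

\vskip 3mm\noindent\underline{Notation}
Varieties are connected and defined over $\CC$. We write $\cD(X)$ for
the bounded derived category of coherent sheaves on $X$, and $\omega$
for the canonical bundle. Restrictions of objects of $\cD(X)$ are
derived.

\section{Basic facts on block collections}

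In this section $X$ is smooth and projective of dimension $n\ge1$.

\begin{definition}
A {\bf block} is a non-empty finite set of exceptional objects with
$\RHom(E,F)=0$ for any two distinct members. An {\bf $m$-block
collection} is a sequence of blocks $\cB=(\cE_0,\dots,\cE_m)$ with
$\RHom(E,F)=0$ whenever $E\in\cE_j$, $F\in\cE_i$ and $i<j$. It is
{\bf full} if it generates $\cD(X)$. Its {\bf type} is the list of the
cardinalities of the blocks, up to order.
\end{definition}

For a block $\cF$ we put
\[L_\cF E=\operatorname{Cone}\Big(\bigoplus_{F\in\cF}\RHom(F,E)\otimes F\to E\Big).\]
If $\RHom(E,F)=0$ for all $F\in\cF$, then $E$ is recovered from
$L=L_\cF E$ by a distinguished triangle
\begin{equation}\label{right}
E\longrightarrow L\longrightarrow\bigoplus_{F\in\cF}\RHom(L,F)^*\otimes F .
\end{equation}
A full $n$-block collection extends to a helix by
$\cE_{i+n+1}=\cE_i\otimes\omega^{-1}$. Any $n+1$ consecutive blocks
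of the helix form a full $n$-block collection, and
$L_{\cE_{i-n}}\cdots L_{\cE_{i-1}}E\cong E\otimes\omega[n]$ for
$E\in\cE_i$ (see \cite{Bo}, \cite{BS}). The first assertion below is
due to Bondal \cite{Bo}.

\begin{proposition}\label{nef}
Let $\cB$ be a full $n$-block collection of sheaves on $X$ and let
$E\in\cE_i$. Then $\Ext^q(F,E)=0$ for $q>0$ and $F\in\cE_{i-1}$, and
the map
\[\bigoplus_{F\in\cE_{i-1}}\Hom(F,E)\otimes F\longrightarrow E\]
is surjective. Moreover, every block contains a sheaf of positive
rank, and $-K_X$ is nef.
\end{proposition}

\begin{proof}
Put $L_0=E$ and $L_{k+1}=L_{\cE_{i-k-1}}L_k$. Then
$L_n=E\otimes\omega[n]$ lies in $\cD^{\le-n}$. Suppose that
$L_{k+1}\in\cD^{\le-k-1}$. Then the third term of (\ref{right}) for
$L=L_{k+1}$ also lies in $\cD^{\le-k-1}$, so $L_k\in\cD^{\le-k}$.
Hence $L_1\in\cD^{\le-1}$, which gives the first assertion.

Let $T_i$ be the direct sum of the members of $\cE_i$. Each $T_i$ is a
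quotient of a sum of copies of $T_{i-1}$. By periodicity all $T_i$
have the same support, and by fullness it is $X$. We also get a
surjection $T_0^{\oplus N}\to T_0\otimes\omega^{-1}$. Let
$f\colon C\to X$ be a map from a smooth projective curve, and let $V$
be the sheaf $f^*T_0$ modulo torsion. Then $V\ne0$, and
$V^{\oplus N}$ surjects onto $V\otimes f^*\omega^{-1}$. Comparing
minimal slopes gives $\deg f^*\omega^{-1}\ge0$.
\end{proof}

We will use the following form of a theorem of Elagin \cite{E}.

\begin{proposition}\label{elagin}
Let a finite group $G$ act on $X$, and let $(\cE_0,\dots,\cE_m)$ be a
full $m$-block collection such that $G$ permutes the isomorphism
classes in each block. Then the equivariant derived category
$\cD^G(X)$ has a full $m$-block collection. The members of its $i$-th
block have as underlying objects direct sums of members of $\cE_i$.
\end{proposition}

The new objects are induced from the objects $E\otimes\rho$. Here $E$
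runs over the orbits, and $\rho$ runs over the irreducible projective
representations of the stabilizer of $E$ whose cocycle is inverse to
that of $E$.

\begin{example}\label{seeds}
The following full $2$-block collections appear in \cite{KN}, up to
twists and mutations. In each case every automorphism of the surface
permutes each block.

(1) On $\PP^2$: $(\cO;\ \cO(1);\ \cO(2))$.

(2) On $\PP^1\times\PP^1$: $(\cO;\ \cO(1,0),\cO(0,1);\ \cO(1,1))$.

(3) On the del Pezzo surface $S_6$ of degree six: $\cO$; the pullbacks
of $\cO(1)$ under the three conic fibrations; the pullbacks of
$\cO(1)$ under the two contractions to $\PP^2$.

(4) On the del Pezzo surface $S_5$ of degree five: $\cO$; a bundle of
rank two; the pullbacks of $\cO(1)$ under the five contractions to
$\PP^2$. The middle bundle is invariant because the outer blocks
determine it.
\end{example}

\section{Blocks and roots}

From now on $X$ is a smooth projective surface. For $u\in K_0(X)$ put
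$\deg u=-K_X\cdot c_1(u)$. Riemann-Roch gives
\begin{align}
\chi(u,v)-\chi(v,u)&=\rk u\,\deg v-\rk v\,\deg u,\label{skew}\\
\chi(u,v)&=-c_1(u)\cdot c_1(v)\qquad\text{if }\rk u=\rk v=0.\label{sym}
\end{align}

\begin{proposition}\label{wdp}
If $X$ has a full $2$-block collection of sheaves, then $X$ is a weak
del Pezzo surface.
\end{proposition}

\begin{proof}
By Proposition \ref{nef} it suffices to show that $K_X^2>0$. The Euler
form on $K_0(X)_\QQ$ is non-degenerate. So this space has dimension
$\rho+2$, where $\rho$ is the Picard number. If $K_X$ were numerically
trivial, the Gram matrix of the collection would be symmetric and
unitriangular, hence the identity. This contradicts
$\chi(\cO_x,\cO_x)=0$.

Let $W_i$ be the kernel of $(\rk,\deg)$ on the span of $\cE_i$. The
form (\ref{skew}) vanishes on this span, so $W_i$ has codimension at
most one in it. For $u\in W_i$, $v\in W_j$ and $i<j$ we have
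$\chi(u,v)=\chi(v,u)=0$. Thus $\chi$ is positive definite on
$W=W_0\oplus W_1\oplus W_2$, and $\dim W\ge\rho-1$. By (\ref{sym}),
$c_1$ maps $W$ isomorphically onto a negative definite subspace of
$K_X^\perp$. The Hodge index theorem gives $K_X^2>0$.
\end{proof}

For the rest of this section and in the next one, $X$ is a weak del
Pezzo surface of degree $d$. We recall some standard facts (\cite{D};
Chapter 8). The surface is $\PP^1\times\PP^1$, or $\FF_2$, or an
iterated blow-up of $\PP^2$ at $9-d$ points. There is a smooth
elliptic curve $D\in|-K_X|$, which we fix. It is disjoint from the
$(-2)$-curves. The contraction $\pi\colon X\to\bar X$ is crepant, and
$D$ is ample on $\bar X$.

A {\bf root} is a class $R\in\Pic X$ with $R^2=-2$ and $K_X\cdot R=0$.
The roots form a root system $\Phi$, whose Weyl group we denote by
$W$. For $d=1,\dots,7$ its type is
\[E_8,\quad E_7,\quad E_6,\quad D_5,\quad A_4,\quad A_2+A_1,\quad A_1 .\]
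It has type $A_1$ for $\PP^1\times\PP^1$ and $\FF_2$, and it is empty
for $\FF_1$. Let $\Phi_X\subset\Phi$ be the set of roots $R$ such that
$R$ or $-R$ is effective. This is the subsystem whose simple roots are
the $(-2)$-curves. Its components are therefore given by the singular
points of $\bar X$.

\begin{lemma}\label{restr}
{\rm(1)} If $\RHom(F,E)=0$, then
$\RHom(E,F)\cong\RHom_D(E|_D,F|_D)$.

{\rm(2)} If $E$ is exceptional, then $E|_D$ is a shift of a stable
bundle of coprime rank and degree, or of the structure sheaf of a
point.

{\rm(3)} A root $R$ lies in $\Phi_X$ if and only if $\cO(R)|_D$ is
trivial.
\end{lemma}

\begin{proof}
There is a distinguished triangle
\begin{equation}\label{tri}
\RHom(E,F\otimes\omega)\longrightarrow\RHom(E,F)\longrightarrow\RHom_D(E|_D,F|_D),
\end{equation}
whose first term is $\RHom(F,E)^*[-2]$. This proves (1). For $F=E$
exceptional it gives $\Hom_D(E|_D,E|_D)=\CC$. So $E|_D$ is a shift of
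a simple sheaf, and (2) follows from Atiyah's classification
\cite{A}.

The roots of $\Phi_X$ are combinations of curves disjoint from $D$, so
they are trivial on $D$. Let $R\notin\Phi_X$. We have
$\chi(\cO(\pm R))=0$. Also $h^0(K_X\mp R)=0$, because $-K_X$ is nef.
Hence $\cO(R)$ and $\cO(-R)$ are acyclic. By (\ref{tri}), so is
$\cO(R)|_D$, which proves (3).
\end{proof}

We also recall from \cite{A} that the sheaves in (2) are determined by
rank and determinant. Two of them with the same rank and degree are
either isomorphic or completely orthogonal.

\begin{proposition}\label{roots}
Let $\cB$ be a full $2$-block collection of objects of $\cD(X)$ of
type $(\alpha,\beta,\gamma)$, shifted so that the restrictions to $D$
are sheaves. Then members of one block have the same rank and degree.
The set
\[\Psi(\cB)=\{c_1(E)-c_1(E')\mid E\ne E'\text{ in the same block}\}\]
is a subsystem of $\Phi$ of type
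$A_{\alpha-1}+A_{\beta-1}+A_{\gamma-1}$ and rank $9-d$, and
\[\Psi(\cB)\cap\Phi_X=\emptyset .\]
\end{proposition}

\begin{proof}
Let $E\ne E'$ be in one block. By (\ref{skew}) their vectors
$(\rk,\deg)$ are proportional. By Lemma \ref{restr}(2) these vectors
are primitive and belong to sheaves on $D$, so they are equal. Thus
$[E]-[E']$ has rank and degree zero.

As in the proof of Proposition \ref{wdp}, differences taken in
distinct blocks are orthogonal for $\chi$. So (\ref{sym}) shows that
$\Psi(\cB)$ is a root system of the stated type. Its rank is
$\rk K_0(X)-3=9-d$.

If $c_1(E)-c_1(E')\in\Phi_X$, then $E|_D$ and $E'|_D$ have the same
rank and determinant, so they are isomorphic. By Lemma
\ref{restr}(1), this contradicts $\RHom(E,E')=0$.
\end{proof}

\begin{definition}
Let $d\le6$. A {\bf block system} of type $(\alpha,\beta,\gamma)$ is a
subsystem of $\Phi$ of rank $9-d$ and type
$A_{\alpha-1}+A_{\beta-1}+A_{\gamma-1}$.
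\end{definition}

If a block system spans a sublattice of index $m$ in the root lattice,
comparing discriminants gives $\alpha\beta\gamma=dm^2$. Together with
$\alpha+\beta+\gamma=12-d$, this leaves the following possibilities.
\begin{equation}\label{types}
\begin{array}{c|l|l}
d&(\alpha,\beta,\gamma)&m\\ \hline
6&(1,2,3)&1\\
5&(1,1,5)&1\\
4&(2,2,4)&2\\
3&(1,2,6),\ (3,3,3)&2,\ 3\\
2&(1,1,8),\ (1,3,6),\ (2,4,4)&2,\ 3,\ 4\\
1&(1,1,9),\ (1,2,8),\ (1,5,5),\ (2,3,6)&3,\ 4,\ 5,\ 6
\end{array}
\end{equation}
Note that $m_d$ is the largest value of $m$ in degree $d$.

By Borel-de Siebenthal and Dynkin \cite{Dy}, the block systems of each
type form one $W$-orbit. For $m=1$ the block system is $\Phi$. For
$m>1$ there is a simple root with coefficient $m$ in the highest root
such that the roots in which its coefficient is divisible by $m$ form
a representative of the orbit. In particular, a block system is the
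set of roots in the kernel of a homomorphism $\ZZ\Phi\to\ZZ/m$.

\section{Construction of collections of vector bundles}

In this section we prove that Proposition \ref{roots} gives the only
obstruction. We use two results on del Pezzo surfaces.
\begin{itemize}
\item Every type in (\ref{types}) is the type of a full $2$-block
collection of sheaves on a del Pezzo surface of degree $d$ \cite{KN}.
\item Any two full exceptional collections on a del Pezzo surface are
related by mutations and shifts \cite{KO}.
\end{itemize}

\begin{theorem}\label{criterion}
Let $X$ be a weak del Pezzo surface of degree $d\le6$. The following
conditions are equivalent.
\begin{itemize}
\item[(i)] $\cD(X)$ has a full $2$-block collection of type
$(\alpha,\beta,\gamma)$.
\item[(ii)] $X$ has a full $2$-block collection of vector bundles of
this type.
\item[(iii)] Some block system of this type is disjoint from $\Phi_X$.
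\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition
\ref{roots}. Let $\Psi$ be a block system as in (iii). We first
construct a collection of complexes, and then replace it by a
collection of bundles.

\vskip 2mm\noindent{\bf Step 1: the classes.}
Take a del Pezzo surface $X'$ of degree $d$ with a full $2$-block
collection of sheaves $\cB'$ of the given type. By Propositions
\ref{nef} and \ref{roots}, the members of the $i$-th block have a
common positive rank and a common slope $\nu_i=\deg/\rk$. By
Proposition \ref{nef}, for each $E$ in a block of the helix there is
an $F$ in the preceding block with $\chi(F,E)>0$. Hence (\ref{skew})
gives
\begin{equation}\label{window}
\nu_0<\nu_1<\nu_2<\nu_0+d .
\end{equation}

The block systems of one type are conjugate. So there is an isometry
$g\colon\Pic X'\to\Pic X$ with $g(K_{X'})=K_X$ and
$g(\Psi(\cB'))=\Psi$. Extend it to $K_0(X')\to K_0(X)$ by keeping the
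rank and the Euler characteristic. This extension preserves the Euler
form.

Write $X$ as an iterated blow-up of $\PP^2$, with line class $h$ and
total exceptional classes $e_i$. The classes $g^{-1}(e_i)$ are those
of disjoint $(-1)$-curves on $X'$. Contracting them gives a map
$X'\to\PP^2$ with line class $g^{-1}(h)$. Orlov's blow-up formula
\cite{O} now provides full exceptional collections on $X'$ and on $X$
whose classes correspond under $g$.

A sequence of mutations and shifts transforms the collection on $X'$
into $\cB'$. Apply the same sequence on $X$. The effect of a mutation
on classes depends only on the Euler form. So we obtain a full
exceptional collection $\cB=(\cE_0,\cE_1,\cE_2)$ on $X$ whose classes
are the images under $g$ of those of $\cB'$.

\vskip 2mm\noindent{\bf Step 2: the blocks.}
The ranks are positive. By Lemma \ref{restr}(2), after even shifts we
may assume that $E|_D$ is a stable bundle of slope $\nu_i$ for each
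$E\in\cE_i$. Let $E\ne E'$ be in $\cE_i$. Then
$c_1(E)-c_1(E')\in\Psi$ is non-trivial on $D$ by Lemma \ref{restr}(3).
So $E|_D$ and $E'|_D$ are completely orthogonal. One of
$\RHom(E,E')$ and $\RHom(E',E)$ vanishes because the collection is
exceptional, and the other vanishes by Lemma \ref{restr}(1). Thus
$\cB$ is a full $2$-block collection.

Let $T$ be the direct sum of its members. We claim that
\begin{equation}\label{van}
\Ext^q(T,T\otimes\omega^{-k})=0\qquad\text{for }q\ne0,\ k\ge0 .
\end{equation}
On $D$ there is no $\Ext^1$ from a stable bundle to one of larger
slope. For $k=0$ the claim therefore follows from Lemma
\ref{restr}(1) and (\ref{window}). For $k\ge1$ we have
$\nu_j+kd>\nu_i$ for all $i$ and $j$, so it follows by induction from
(\ref{tri}). By Serre duality, $\RHom(T,T\otimes\omega^{k})$ is
concentrated in degree two for $k\ge1$.

\vskip 2mm\noindent{\bf Step 3: descent to $\bar X$.}
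Put $\cC=R\pi_*R\cH om(T,T)$. The line bundle $\omega^{-1}$ is the
pullback of the ample bundle $\cO_{\bar X}(1)=\cO_{\bar X}(D)$, so
\[R\Gamma(\bar X,\cC(k))=\RHom(T,T\otimes\omega^{-k}).\]
By (\ref{van}) for $k\gg0$ and Serre vanishing, $\cC$ is a sheaf.
Also $H^0(\cC(-k))$ and $H^1(\cC(-k))$ vanish for $k\gg0$. So $\cC$
has depth two at every closed point, and it is reflexive.

Since $T|_D$ is a vector bundle, $T$ is a vector bundle on an open
neighbourhood $U$ of $D$. We take $U$ disjoint from the $(-2)$-curves
and write $j\colon U\to\bar X$ for the inclusion. The complement of
$U$ in $\bar X$ is finite, because $D$ is ample. Therefore
\[\cC=j_*\cE nd(T|_U).\]

\vskip 2mm\noindent{\bf Step 4: the vector bundles.}
For a member $E$ of $\cB$, the sheaf $j_*(E|_U)$ is reflexive. Put
\[\tilde E=\pi^*j_*(E|_U)/\text{torsion},\qquad\tilde T=\bigoplus_E\tilde E .\]
By Artin and Verdier \cite{AV}, the pullback modulo torsion of a
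reflexive sheaf on a Du Val surface is locally free, and its dual has
vanishing $R^1\pi_*$. Locally over $\bar X$, the bundle $\tilde T$ is
generated by sections. Hence $\cE nd(\tilde T)$ is a quotient of a sum
of copies of $\tilde T^*$, and $R^1\pi_*\cE nd(\tilde T)=0$.

Since $\pi$ is crepant and $\cE nd(\tilde T)$ is self-dual,
Grothendieck duality shows that $\pi_*\cE nd(\tilde T)$ is isomorphic
to its dual. So it is reflexive. As $\tilde T|_U=T|_U$, we get
\[R\pi_*\cE nd(\tilde T)=j_*\cE nd(T|_U)=\cC ,\]
compatibly with products and with the decomposition into summands. Thus
\begin{equation}\label{same}
\RHom(\tilde E,\tilde F\otimes\omega^{-k})\cong\RHom(E,F\otimes\omega^{-k})
\end{equation}
for all members $E,F$ and all $k$. In degree zero, the isomorphism is
given by restriction to $U$. In particular, the bundles $\tilde E$
form a $2$-block collection of the required type.

\vskip 2mm\noindent{\bf Step 5: fullness.}
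Let $\cA\subset\cD(X)$ be the admissible subcategory generated by
$\tilde T$. We show that $\tilde E\otimes\omega^{-1}\in\cA$ for each
member $E$.

Put $N_0=E\otimes\omega^{-1}$ and define inductively triangles
$N_{i+1}\to P_i\to N_i$. Here $P_i$ is a direct sum of members of
$\cB$, chosen so that $\Hom(T,P_i)\to\Hom(T,N_i)$ is a projective
cover over $\End(T)$. By (\ref{van}), $\RHom(T,N_i)$ is concentrated
in degree zero, and it is the $i$-th syzygy of $\Hom(T,N_0)$. The
algebra $\End(T)$ has finite global dimension and $T$ generates
$\cD(X)$. So $N_\ell=0$ for some $\ell$.

On $U$, the objects $N_0$ and $P_i$ are sheaves. Ascending induction
gives $N_i|_U\in\cD^{\ge0}$, and descending induction gives
$N_i|_U\in\cD^{\le0}$. Hence the complex
\[0\to P_{\ell-1}\to\cdots\to P_0\to E\otimes\omega^{-1}\to0\]
is exact on $U$. It also becomes exact after applying $\Hom(T,-)$. By
(\ref{same}) it gives a complex of vector bundles
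\[A=[\,\tilde P_{\ell-1}\to\cdots\to\tilde P_0\to\tilde E\otimes\omega^{-1}\,]\]
with $A|_U=0$ and $\RHom(\tilde T,A)=0$.

Since $A|_D=0$, we have $A\otimes\omega\cong A$. Serre duality then
gives $\RHom(A,\tilde T)=0$. So the triangle
$\tilde P_\bullet\to\tilde E\otimes\omega^{-1}\to A$ splits, and $A$
is a direct summand of a vector bundle. As $A|_U=0$, this forces
$A=0$.

Thus $\cA\otimes\omega^{-1}\subset\cA$. By Serre duality, the right
orthogonal of $\cA$ is also left orthogonal to it. The category
$\cD(X)$ has no non-trivial completely orthogonal decomposition,
because $X$ is connected (\cite{Br}; Example 3.2). Hence
$\cA=\cD(X)$.
\end{proof}

\section{The classification}

It remains to decide when $\Phi_X$ misses a block system. When
discussing root systems, we change the sign of the intersection form,
so that roots have norm two.

\begin{lemma}\label{necessary}
Let $d\le6$, and let $\Gamma\subset\Phi$ be an irreducible subsystem
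disjoint from a block system $\Psi$. Then $\Gamma$ has type $A_k$ with
$k<m_d$.
\end{lemma}

\begin{proof}
Write $\Psi$ as the set of roots killed by
$\varphi\colon\ZZ\Phi\to\ZZ/m$. On $\Gamma$ we have
$\varphi=(x,\cdot)$ modulo $m$, for some $x$ in the weight lattice of
$\Gamma$. The point $x/m$ lies on no wall of the affine Weyl group of
$\Gamma$. Acting by this group, we may assume that $(x,a)\ge1$ for all
simple roots $a$, and that $(x,\theta)\le m-1$ for the highest root
$\theta$.

So the Coxeter number of $\Gamma$ is at most $m$. In case of equality,
$x$ is the half sum of the positive roots. Since $m\le m_d\le6$, the
only case left to exclude is
\[\Gamma=D_4,\qquad \Phi=E_8,\qquad \Psi=A_5+A_2+A_1,\qquad m=6 .\]
Here $\Psi$ has $38$ roots. We will count the roots killed by
$\varphi$ in another way.

Use the standard coordinates on $E_8$. All subsystems $D_4$ are
conjugate, so we may put $\Gamma$ in the first four coordinates. Let
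$\Gamma'$ be the $D_4$ in the last four. The remaining roots are the
pairs $(u,v)$ in which $u$ and $v$ lie in the same one of three sets
of eight vectors. These sets consist of the vectors $\pm e_i$, and of
the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even, respectively
odd, number of minus signs.

We have $\varphi=(z,\cdot)$ modulo $6$, where $z$ is conjugate to the
fundamental weight of norm $30$. After the normalization above,
$z=(x,y)$ with $x=(3,2,1,0)$, and the norm of $z$ is still divisible
by $3$. Hence $y\in\ZZ^4$ has even coordinate sum and
$(y,y)\equiv1\pmod3$. So either exactly one or all four coordinates of
$y$ are prime to $3$. In both cases:
\begin{itemize}
\item exactly $6$ of the $24$ vectors $v$ satisfy $3\mid(y,v)$;
\item the roots $a\in\Gamma'$ with $3\mid(y,a)$ form a system $A_3$.
\end{itemize}
On each of the three sets, $(x,u)$ takes the values
$0,0,\pm1,\pm2,\pm3$. So a given $v$ lies in two killed roots $(u,v)$
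if $3\mid(y,v)$, and in one otherwise. This gives $24+6=30$ killed
roots. A homomorphism to $\ZZ/2$ kills $12$, $6$ or $4$ roots of
$A_3$, and no root of $\Gamma$ is killed. The total is $42$, $36$ or
$34$, a contradiction.
\end{proof}

For the converse we use the ten quotients $Y/G$ below (compare
\cite{MZ}). Let $\zeta$ be a primitive cube root of unity. On
$\PP^1\times\PP^1$ put
\[s(x,y)=(y,-x),\qquad t(x,y)=(x^{-1},y^{-1}).\]
Let $r$ be the automorphism of order six of the toric surface $S_6$
induced by rotating its fan.
\begin{equation}\label{ten}
\begin{array}{c|l|c|l}
Y&G&d&\text{singularities of }Y/G\\ \hline
\PP^1\times\PP^1&\langle s^2\rangle&4&4A_1\\
\PP^2&\langle\operatorname{diag}(1,\zeta,\zeta^2)\rangle&3&3A_2\\
S_6&\langle r^3\rangle&3&4A_1\\
\PP^1\times\PP^1&\langle s\rangle&2&2A_3+A_1\\
S_6&\langle r^2\rangle&2&3A_2\\
\PP^1\times\PP^1&\langle s^2,t\rangle&2&6A_1\\
S_6&\langle r\rangle&1&A_5+A_2+A_1\\
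S_5&\ZZ/5&1&2A_4\\
\PP^1\times\PP^1&\langle s,t\rangle&1&2A_3+2A_1\\
\PP^2&\langle\operatorname{diag}(1,\zeta,\zeta^2),\text{ cyclic permutation}\rangle&1&4A_2
\end{array}
\end{equation}
In each row, every $g\ne1$ has finitely many fixed points and acts
with determinant one on their tangent spaces. The last column lists
the stabilizers of the non-free orbits.

This is a direct computation in coordinates, except on
$S_5=\overline M_{0,5}$. There a five-cycle fixes exactly two points,
the regular pentagon and the pentagram. Each is fixed by a dihedral
group of order ten, which forces determinant one.

So the minimal resolution of $Y/G$ is a weak del Pezzo surface of
degree $d=K_Y^2/|G|$.

\begin{lemma}\label{maximal}
Let $X$ be a weak del Pezzo surface of degree $d\le4$ such that all
components of $\Phi_X$ have type $A_k$ with $k<m_d$. Then $\Phi_X$ is
contained in a subsystem of $\Phi$ whose type appears in (\ref{ten})
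in degree $d$.
\end{lemma}

\begin{proof}
We use the following facts from \cite{Dy}. Each subsystem $A_k$ named
below is unique up to $W$, and its orthogonal root system is as
stated. The subsystems $6A_1$ and $A_2+3A_1$ of $E_7$ are unique up to
$W$, and so are the subsystems $6A_1$ and $A_2+4A_1$ of $E_8$. A
maximal set of orthogonal roots has $4,4,7,8$ elements for
$d=4,3,2,1$. We also use that the configurations $7A_1$ and $8A_1$ do
not occur over $\CC$ (\cite{D}; Chapter 8).

We argue according to the largest component of $\Phi_X$.

\vskip 1mm
$d=4$. Here $\Phi_X\subset4A_1$.

\vskip 1mm
$d=3$. If the largest component is $A_2$, then $A_2^\perp=2A_2$ gives
$\Phi_X\subset3A_2$. Otherwise $\Phi_X\subset4A_1$.

\vskip 1mm
$d=2$. If it is $A_3$, use $A_3^\perp=A_3+A_1$. If it is $A_2$, the
other components lie in $A_2^\perp=A_5$. Then either
$\Phi_X\subset3A_2$, or $\Phi_X=A_2+3A_1$, which lies in $2A_3+A_1$.
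Otherwise $\Phi_X\subset6A_1$.

\vskip 1mm
$d=1$. If it is $A_5$ or $A_4$, use $A_5^\perp=A_2+A_1$ and
$A_4^\perp=A_4$.

If it is $A_3$, the other components lie in $A_3^\perp=D_5$. They
partition the five coordinates into parts of size at most four. If
this partition refines $3+2$, they lie in $D_3+D_2=A_3+2A_1$.
Otherwise they form an $A_3$ which lies in an $A_4\subset D_5$. In
that case $\Phi_X\subset A_4+A_4^\perp=2A_4$.

If it is $A_2$, apply the argument for $d=3$ to $A_2^\perp=E_6$. We
get $\Phi_X\subset4A_2$ or $\Phi_X\subset A_2+4A_1$, and the last
system lies in $2A_3+2A_1$.

Otherwise $\Phi_X\subset6A_1$, which also lies in $2A_3+2A_1$.
\end{proof}

We are now in a position to prove the main results.

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (b) implies (a). Assume (a). By Proposition \ref{wdp}, $X$ is
a weak del Pezzo surface. By Proposition \ref{roots}, $\Phi$ has rank
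$9-d$, which excludes $d=7$ and $\FF_1$. The same proposition excludes
$\FF_2$, where $\Phi_X=\Phi=A_1$. For $d\le6$, Proposition \ref{roots}
and Lemma \ref{necessary} give the condition on the singularities.
This proves (c).

Assume (c). For $\PP^2$, $\PP^1\times\PP^1$, $S_6$ and $S_5$, see
Example \ref{seeds}. So let $d\le4$.

Let $X_0$ be the minimal resolution of a quotient $Y/G$ in
(\ref{ten}). The McKay correspondence \cite{BKR} gives
$\cD(X_0)\cong\cD^G(Y)$. By Example \ref{seeds} and Proposition
\ref{elagin}, this category has a full $2$-block collection. By
Proposition \ref{roots}, $\Phi_{X_0}$ is disjoint from a block system.

Each of the ten types in (\ref{ten}) forms a single $W$-orbit of
subsystems \cite{Dy}. So every subsystem of one of these types is
disjoint from a block system. By Lemma \ref{maximal}, so is $\Phi_X$.
Theorem \ref{criterion} now gives (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Kstab}]
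We recall what is known about a del Pezzo surface $\bar X$ of degree
$d$ with Du Val singularities.
\begin{itemize}
\item If $\bar X$ is smooth, it is K-semistable unless it is $\FF_1$
or $d=7$ (\cite{Ti}, \cite{OSS}).
\item If $\bar X$ is K-semistable and has a singular point $\CC^2/H$,
then $d\,|H|\le9$ \cite{L}.
\item $\bar X$ is K\"ahler-Einstein in the following cases
(\cite{OSS}, and \cite{CK} for $d=1$):
\begin{itemize}
\item $d=4$, the singularities are nodes, and the pencil of quadrics
is diagonalizable;
\item $d=3$, and the singularities are nodes or the equation is
$xyz+w^3=0$;
\item $d=2$, and the singularities are $A_1$ or $A_2$, or the branch
curve is $(yz-\lambda x^2)(yz-\mu x^2)=0$ with $\lambda\ne\mu$;
\item $d=1$, and the singularities are $A_k$ with $k\le6$.
\end{itemize}
\item K\"ahler-Einstein implies K-semistable \cite{Be}, and
K-semistability is an open condition in families \cite{BLX}.
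\end{itemize}
For $d\ge2$ the first two facts show that K-semistability implies
condition (c) of Theorem \ref{main}. This proves the converse
statement.

Now assume (c). It suffices to degenerate $\bar X$ isotrivially to a
K\"ahler-Einstein surface when it is not already in the list above.

For $d=4$, the non-diagonal blocks of the pencil have the form
$(2xy,\ 2\lambda xy+y^2)$. Scaling $x$ and $y$ with opposite weights
removes the terms $y^2$.

For $d=3$ with an $A_2$ point, the equation is $xyz+f(x,y,w)$, where
$f$ contains $w^3$. Give $(x,y,w,z)$ the weights $(1,1,0,-2)$. The
initial form is $xyz+w^3$, up to scaling.

For $d=2$ with an $A_3$ point, put the tacnode of the branch quartic
at $(0:0:1)$, with tangent $y=0$. Give $(x,y,z)$ the weights
$(1,2,0)$. The initial form is $y^2z^2+ax^2yz+bx^4$ with $a^2\ne4b$,
as required.
\end{proof}

The converse does fail in degree one. A surface with an $A_6$ point is
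K\"ahler-Einstein by \cite{CK}, but it is excluded by Theorem
\ref{main}.

The list also produces solutions of the problem in higher dimension.

\begin{corollary}\label{hilb}
Let $X$ be a surface as in Theorem \ref{main}. For every $m\ge1$, the
Hilbert scheme $X^{[m]}$ has a full $2m$-block collection of vector
bundles.
\end{corollary}

\begin{proof}
Let $(\cE_0,\cE_1,\cE_2)$ be a full collection of bundles on $X$. For
$E_l\in\cE_{i_l}$, give $E_1\boxtimes\dots\boxtimes E_m$ the level
$i_1+\dots+i_m$. By the K\"unneth formula, the levels define a full
$2m$-block collection on $X^m$. The symmetric group $\mathfrak S_m$
permutes each block. Proposition \ref{elagin} gives a full $2m$-block
collection of bundles in $\cD^{\mathfrak S_m}(X^m)$.

Let $p$ and $q$ be the maps from the isospectral Hilbert scheme to
$X^m$ and to $X^{[m]}$. The map $q$ is finite and flat \cite{H}. The
functor $F\mapsto(q_*Lp^*F)^{\mathfrak S_m}$ is an equivalence
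(\cite{BKR}, \cite{H}; see \cite{K} for this form). It therefore takes
our collection to a full $2m$-block collection of vector bundles.
\end{proof}

\section{Final remarks and open problems}

A variety with a geometric collection, that is, with a full $n$-block
collection of sheaves of type $(1,\dots,1)$, is Fano \cite{BP}. With
larger blocks this fails in every even dimension, since $X^{[m]}$ is
not Fano for $m\ge2$. Theorem \ref{main} also shows that the property
is not invariant under deformation. It fails on $\FF_2$, and on the
resolution of a cubic surface with an $A_3$ point, although it holds
on their general deformations.

Our proof of Corollary \ref{Kstab} compares two classifications, and
it gives no information in higher dimension.

\begin{problem}
Find a direct proof of Corollary \ref{Kstab}. Is every smooth Fano
variety of dimension $n$ with a full $n$-block collection
K-semistable?
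\end{problem}

Lin, Zhang and Zhang \cite{LZZ} have constructed a stably irrational
weak Fano fourfold with a full strong exceptional collection. All the
varieties in Theorem \ref{main} and Corollary \ref{hilb} are rational.

\begin{problem}
Is every smooth projective variety of dimension $n$ with a full
$n$-block collection of sheaves rational?
\end{problem}

\begin{thebibliography}{BMP}

\bibitem[AV]{AV} M. Artin, J.-L. Verdier, {\em Reflexive modules over
rational double points}, Math. Ann. {\bf 270} (1985).

\bibitem[A]{A} M. Atiyah, {\em Vector bundles over an elliptic curve},
Proc. London Math. Soc. {\bf 7} (1957).

\bibitem[BMP]{BMP} G. Beaujard, J. Manschot, B. Pioline, {\em
Vafa-Witten invariants from exceptional collections},
arXiv:2004.14466.

\bibitem[Be]{Be} R. Berman, {\em K-polystability of $\QQ$-Fano
varieties admitting K\"ahler-Einstein metrics}, Invent. Math. {\bf
203} (2016).

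\bibitem[BLX]{BLX} H. Blum, Y. Liu, C. Xu, {\em Openness of
K-semistability for Fano varieties}, Duke Math. J. {\bf 171} (2022).

\bibitem[Bo]{Bo} A. Bondal, {\em Representations of associative
algebras and coherent sheaves}, Math. USSR Izv. {\bf 34} (1990).

\bibitem[BP]{BP} A. Bondal, A. Polishchuk, {\em Homological properties
of associative algebras: the method of helices}, Russian Acad. Sci.
Izv. Math. {\bf 42} (1994).

\bibitem[Br]{Br} T. Bridgeland, {\em Equivalences of triangulated
categories and Fourier-Mukai transforms}, Bull. London Math. Soc. {\bf
31} (1999).

\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, {\em The McKay
correspondence as an equivalence of derived categories}, J. Amer.
Math. Soc. {\bf 14} (2001).

\bibitem[BS]{BS} T. Bridgeland, D. Stern, {\em Helices on del Pezzo
surfaces and tilting Calabi-Yau algebras}, Adv. Math. {\bf 224}
(2010).

\bibitem[CK]{CK} I. Cheltsov, D. Kosta, {\em Computing
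$\alpha$-invariants of singular del Pezzo surfaces}, J. Geom. Anal.
{\bf 24} (2014).

\bibitem[CMR]{CMR} L. Costa, R.M. Mir\'o-Roig, {\em $m$-blocks
collections and Castelnuovo-Mumford regularity in multiprojective
spaces}, Nagoya Math. J. {\bf 186} (2007).

\bibitem[D]{D} I. Dolgachev, {\em Classical algebraic geometry: a
modern view}, Cambridge Univ. Press, 2012.

\bibitem[Dy]{Dy} E. Dynkin, {\em Semisimple subalgebras of semisimple
Lie algebras}, Amer. Math. Soc. Transl. (2) {\bf 6} (1957).

\bibitem[E]{E} A. Elagin, {\em Semiorthogonal decompositions of
derived categories of equivariant coherent sheaves}, Izv. Math. {\bf
73} (2009).

\bibitem[H]{H} M. Haiman, {\em Hilbert schemes, polygraphs and the
Macdonald positivity conjecture}, J. Amer. Math. Soc. {\bf 14} (2001).

\bibitem[KN]{KN} B. Karpov, D. Nogin, {\em Three-block exceptional
collections over del Pezzo surfaces}, Izv. Math. {\bf 62} (1998).

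\bibitem[K]{K} A. Krug, {\em Remarks on the derived McKay
correspondence for Hilbert schemes of points and tautological
bundles}, Math. Ann. {\bf 371} (2018).

\bibitem[KO]{KO} S. Kuleshov, D. Orlov, {\em Exceptional sheaves on
del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. {\bf 44} (1995).

\bibitem[LZ]{LZ} X. Lin, S. Zhang, {\em Functorial height and Orlov's
rationality conjecture}, arXiv:2611.23707.

\bibitem[LZZ]{LZZ} X. Lin, N. Zhang, S. Zhang, {\em Stably irrational
varieties with full exceptional collections}, arXiv:2612.20802.

\bibitem[L]{L} Y. Liu, {\em The volume of singular K\"ahler-Einstein
Fano varieties}, Compos. Math. {\bf 154} (2018).

\bibitem[MZ]{MZ} M. Miyanishi, D.-Q. Zhang, {\em Gorenstein log del
Pezzo surfaces of rank one}, J. Algebra {\bf 118} (1988); {\em II},
ibid. {\bf 156} (1993).

\bibitem[OSS]{OSS} Y. Odaka, C. Spotti, S. Sun, {\em Compact moduli
spaces of del Pezzo surfaces and K\"ahler-Einstein metrics}, J.
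Differential Geom. {\bf 102} (2016).

\bibitem[O]{O} D. Orlov, {\em Projective bundles, monoidal
transformations, and derived categories of coherent sheaves}, Russian
Acad. Sci. Izv. Math. {\bf 41} (1993).

\bibitem[Ti]{Ti} G. Tian, {\em On Calabi's conjecture for complex
surfaces with positive first Chern class}, Invent. Math. {\bf 101}
(1990).

\bibitem[T]{T} R. Tomonaga, {\em Weak del Pezzo surfaces are
characterized by the existence of $2$-tilting bundles}, preprint,
2025.

\end{thebibliography}

\end{document}
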